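# Optimal uncertainty bands for fits to parton distributions with data in tension

Claude

*Autonomous unpublished manuscript*

## Abstract

Global fits of parton distribution functions (PDFs) combine data sets that may prefer different theory parameters. Yan, Hou, Li, Mohan and Yuan proposed a Gaussian Mixture Model (GMM) for such data, so that the uncertainty band spans the preferred values. We show that with the number of modes chosen by the Bayesian Information Criterion, the probability that this band contains a mode can tend to zero. We then construct a band that contains any mode of weight at least $\omega$ with a prescribed probability. The guarantee holds at every sample size, for any number of modes, for nonlinear theories and with correlated errors within experiments. For consistent data in large regular fits, no band with this guarantee is more accurate, and our band attains the exact optimal constant. It corresponds to a median tolerance $T^2=\frac{1-\omega}{\omega}z_\alpha\sqrt{2N_{\rm eff}}$, where $z_\alpha$ is a normal quantile and $N_{\rm eff}$ depends on the observable through a quartic norm. Under every finite mixture, the allowed parameter region is optimal up to a logarithmic factor.

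## 1. Introduction

PDFs enter nearly every prediction at hadron colliders, and their uncertainties often limit the precision of a measurement. They are extracted from many experiments, which do not always agree. The criterion $\Delta\chi^2=1$ ignores such disagreement, so the CT and MSHT groups replace it by a tolerance $\Delta\chi^2=T^2$ [2,3]. Other proposals include Bayesian hierarchical models [4] and uncertain error parameters [5]. The effect of inconsistent data has also been studied in closure tests [6].

Yan et al. [1] argued that the true theory may lie near the value preferred by any substantial part of the data, so that the band should span these values. They fit a mixture of $K$ copies of the theory, choose $K$ by an information criterion, and quote the mean and covariance of the mixture. The method has since been used in the CT25 determination of $\alpha_s$ [7]. Its support comes from examples. To our knowledge, neither its probability of spanning the modes nor the smallest band that does so has been determined.

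The closest rigorous result is due to Wang, Chai and Gao [8], following Ref. [9]. They consider $N$ measurements of one number with equal errors, an unknown minority of which are shifted. They find the minimax length of a confidence interval up to unspecified constants. It is of order $N^{-1/4}$ when nothing is shifted, a scale familiar from mixture estimation [10]. In PDF fits, Pumplin observed that sizable inconsistencies can hide within the fluctuations of the total $\chi^2$ [11].

In this paper we treat the problem for a general fit. Our findings are as follows.

- We derive a lower limit on the width of any band that covers the modes (Result 1). A method that reduces to Least Squares (LS) on consistent data violates it, and its coverage can tend to zero (Result 2).
- For linear fits we give a closed-form band that envelopes the values preferred by all subsets of the data simultaneously, at any sample size (Result 3).
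- With weights obtained from a quartic norm, this band attains the lower limit exactly (Result 4). This gives the sharp constant in the $N^{-1/4}$ law of Ref. [8]. It also extends that law to many parameters, unequal sensitivities and correlated errors, and needs no unshifted majority.
- For nonlinear fits we give a region with finite-sample coverage that is optimal up to a logarithm under each individual GMM (Result 5). It keeps the sharp constant on consistent data (Result 6).

Section 2 defines the problem and derives the lower limit. Section 3 constructs the band, and Sec. 4 compares it with tolerance criteria and the GMM. Section 5 treats consistent data in nonlinear fits, and Sec. 6 concludes. Longer derivations are in the appendices. All results are analytic.

## 2. Tension in a linear model

### 2.1 The statistical model

We divide the data into $N$ independent blocks. A block is a single point or a group of correlated points, such as a whole experiment. After multiplying each block by the inverse square root of its covariance matrix, we have

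$$y_j=m_j+\epsilon_j ,$$

where $\epsilon_j$ is a standard normal vector with density $\varphi$. The theory predicts $t_j(\theta)$ for $\theta\in\Theta\subset\mathbb R^p$. We want a band for an observable $O(\theta)$, such as a PDF at given $x$.

A GMM $G$ with modes $\theta_i$ and weights $\omega_i$ has the likelihood

$$L_G(y)=\prod_j g_j(y_j),\qquad g_j(y_j)=\sum_{i=1}^K\omega_i\,\varphi\big(y_j-t_j(\theta_i)\big). \tag{2.1}$$

For single-point blocks this is the likelihood of Ref. [1].

We require coverage over a larger class. Fix $0<\omega<1$. Let $\mathcal M_\omega(\theta)$ be the set of laws

$$y_j=t_j(\theta)+b_j+\epsilon_j,\qquad P(b_j=0)\ge\omega, \tag{2.2}$$

where the biases $b_j$ are independent of each other and of $\epsilon$, and otherwise arbitrary. This class contains every GMM, with any $K$, that has a mode of weight at least $\omega$ at $\theta$.

Fix $0<\alpha<1/2$. A band is *valid* if it contains $O(\theta)$ with probability at least $1-\alpha$ under every law in $\mathcal M_\omega(\theta)$, for every $\theta$. A parameter region is valid if it contains $\theta$ in the same sense.

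We write $\kappa=\omega/(1-\omega)$ and $x_+=\max(x,0)$. The variable $Z$ is standard normal with distribution function $\Phi$, and $\Phi(z_\alpha)=1-\alpha$.

### 2.2 Weak tension and a limit on every band

Until Sec. 3.3 we take $t_j=X_j\theta$ and $O=c\cdot\theta$, as in the Hessian method. Here $\Theta=\mathbb R^p$, $c\neq0$, and the stacked matrix $X$ has rank $p$. Define

$$u=\arg\max\Big\{c\cdot v:\ \sum_j|X_jv|^4\le2\Big\},\qquad s=c\cdot u,\qquad d_j=X_ju . \tag{2.3}$$

This is a convex problem. Its solution has $\sum_j|d_j|^4=2$ and satisfies the Lagrange condition

$$\tfrac12\sum_j|d_j|^2X_j^Td_j=c/s , \tag{2.4}$$

where the multiplier is fixed by contracting with $u$.

We consider a sequence of growing fits with $\max_j|d_j|\to0$, so that no block dominates. Fix $\theta_0$ and put $O_0=O(\theta_0)$. Let $\xi$ be a bounded random variable with mean zero and variance $V$. Let $P_\xi$ be the law of

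$$y_j=t_j(\theta_0)+\xi_jd_j+\epsilon_j , \tag{2.5}$$

with independent copies $\xi_j$ of $\xi$. If $\xi$ takes finitely many values, this is a GMM with modes $\theta_0+\xi u$. The law $P_0$ describes consistent data.

Appendix A shows that under $P_0$

$$\ln\frac{dP_\xi}{dP_0}=VZ_N-\frac{V^2}{2}+o_P(1),\qquad Z_N=\frac12\sum_j\Big[\big(d_j\cdot(y_j-t_j(\theta_0))\big)^2-|d_j|^2\Big], \tag{2.6}$$

and that $Z_N\to Z$ in distribution. By Le Cam's first and third lemmas [12], the laws are mutually contiguous: an event of vanishing probability under one has vanishing probability under the others. The same lemmas give $Z_N\to Z+V$ under $P_\xi$.

**Result 1.** *Let $I'$ be any valid band, and let $\kappa\delta^2>V$. Then*

$$\liminf P_\xi(O_0+\delta s\in I')\ \ge\ \Phi(z_\alpha+V-\kappa\delta^2). \tag{2.7}$$

*For consistent data, its expected length obeys*

$$\liminf\frac{\mathbb E|I'|}{s}\ \ge\ 2\,\mathbb E\sqrt{(Z+z_\alpha)_+/\kappa}. \tag{2.8}$$

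*Both bounds hold even if coverage is required only for GMMs with two modes.*

*Proof.* Let $\xi'$ equal $\delta$ with probability $\omega$, and $-\kappa\delta$ otherwise. It has mean zero and variance $V'=\kappa\delta^2$. The law $P_{\xi'}$ is a two-mode GMM with a mode of weight $\omega$ at $\theta_0+\delta u$. Hence the event $O_0+\delta s\notin I'$ is a test of $P_{\xi'}$ at level $\alpha$.

By Eq. (2.6), $\ln(dP_\xi/dP_{\xi'})$ equals $-(V'-V)Z_N$ plus a constant, up to $o_P(1)$. The Neyman–Pearson test therefore rejects, in the limit, when $Z_N<V'-z_\alpha$. Its power against $P_\xi$ tends to $\Phi(V'-V-z_\alpha)$, which proves Eq. (2.7).

For Eq. (2.8), apply Fatou's lemma to the identity $\mathbb E|I'|=s\int P_0(O_0+\delta s\in I')\,d\delta$ [13]. The integral $\int\Phi(z_\alpha-\kappa\delta^2)\,d\delta$ equals the right side of Eq. (2.8). ∎

The bound diverges as $\omega\to0$, so every method needs some lower limit on the weight of the modes it covers.

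### 2.3 Least Squares and GMM fits under weak tension

Let $\sigma_{\rm LS}$ be the $\Delta\chi^2=1$ error on $O$. By Eq. (2.4), the statistic $\frac s2\sum_j|d_j|^2d_j\cdot y_j$ is unbiased for $O$ on consistent data. Its variance is at most $\frac12s^2\max_j|d_j|^2$. The Gauss–Markov theorem then gives $\sigma_{\rm LS}=o(s)$.

**Result 2.** *Suppose that, on consistent data, a band lies within $o(s)$ of $O_0$ with probability at least $\beta+o(1)$. Then its worst coverage of a mode of weight $\omega$, over two-mode GMMs, is at most $1-\beta+o(1)$. If $\beta=1$, its coverage of $O_0+\delta s$ under $P_{\xi'}$ tends to zero for every $\delta\ne0$.*

*Proof.* On the stated event the band misses $O_0+\delta s$ for large $N$. If $\beta=1$, contiguity shows that the event also has probability tending to one under $P_{\xi'}$. In general, Eq. (2.6) shows that the total variation distance between $P_0$ and $P_{\xi'}$ tends to $2\Phi(\kappa\delta^2/2)-1$. This is arbitrarily small for small $\delta$. ∎

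Result 2 applies with $\beta=1$ to any fixed tolerance and to the usual scale factor $\sqrt{\chi^2/{\rm dof}}$. The GMM of Ref. [1] returns the LS band whenever $K=1$ is selected. Its worst coverage is therefore asymptotically no larger than the probability of selecting $K>1$ on consistent data, whichever criterion is used.

As an example, take $N$ measurements of one number in a bounded range, with unit errors. The Bayesian Information Criterion, with a penalty $\ln N$ per parameter, selects the true $K$ with probability tending to one [14]. (This penalty is printed under the name AIC in Ref. [1].) Now let the data have two equally weighted modes at $\theta_0\pm\delta(2/N)^{1/4}$. With probability tending to one, the GMM band contains neither.

## 3. A calibrated band for PDF fits

### 3.1 Performing a weighted fit

Choose a positive semidefinite weight matrix $W$, with diagonal blocks $W_j$, that does not depend on the data. Put $F_j=X_j^TW_jX_j$, and assume that $F=\sum_jF_j$ is invertible. Define

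$$\hat\theta=F^{-1}X^TWy,\qquad Q=(y-X\hat\theta)^TW(y-X\hat\theta),\qquad \sigma^2=c^TF^{-1}c .$$

Let $w=\|W\|$ and $h=\max_j\|F^{-1/2}F_jF^{-1/2}\|$, both in operator norm. The number $h$ is the largest leverage of a block.

Fix $0<\gamma<\alpha/5$ and put $\zeta=z_{\gamma/2}$. Let $q$ be the $(\alpha-5\gamma)$-quantile of $Q$ on consistent data. This is the quantile of a known weighted sum of $\chi^2_1$ variables. Our half-width is

$$\Delta(\tau)=\sigma\left[\zeta\sqrt w+\sqrt{\frac{1-\tau}{\tau}}\Big(\zeta\sqrt w+\sqrt{(Q-q+\zeta^2w)_+}\Big)\right]. \tag{3.1}$$

For a set $S$ of blocks with $F_S=\sum_{j\in S}F_j$ invertible, define

$$\theta_S=F_S^{-1}\sum_{j\in S}X_j^TW_jm_j,\qquad \tau_S=\frac{c^TF^{-1}c}{c^TF_S^{-1}c}.$$

Thus $\theta_S$ is the value that $S$ would prefer without noise, and $\tau_S$ is its share of the weighted information on $O$.

**Result 3.**

*(a) For any fixed $m$, with probability at least $1-\alpha+3\gamma$,*

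$$|c\cdot\theta_S-c\cdot\hat\theta|\le\Delta(\tau_S)\quad\text{for all such } S \text{ simultaneously.}$$

*(b) Let $\omega_*=\omega-\sqrt{2\omega h\ln(p/\gamma)}$. The band*

$$I=\big[c\cdot\hat\theta-\Delta(\omega_*),\ c\cdot\hat\theta+\Delta(\omega_*)\big] \tag{3.2}$$

*has coverage at least $1-\alpha+2\gamma$ over $\mathcal M_\omega(\theta)$. If $\omega_*\le0$, we take $I=\mathbb R$.*

*Proof.* Let $\Pi$ be the orthogonal projector onto the columns of $W^{1/2}X$, and put $A=(1-\Pi)W^{1/2}$. Then $Q=|Ay|^2$. Let $\lambda=|Am|^2$ and $\bar\theta=F^{-1}X^TWm$.

We first bound the distance to each subset. Put

$$a=W^{1/2}XF^{-1}c,\qquad a_S=1_SW^{1/2}XF_S^{-1}c,$$

where $1_S$ keeps the blocks in $S$. Since $Am=W^{1/2}(m-X\bar\theta)$ is orthogonal to $a$,

$$c\cdot(\theta_S-\bar\theta)=a_S\cdot Am=(a_S-a)\cdot Am .$$

Also $a_S\cdot a=|a|^2=\sigma^2$ and $|a_S|^2=\sigma^2/\tau_S$. The Cauchy–Schwarz inequality gives

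$$|c\cdot(\theta_S-\bar\theta)|\le\sigma\sqrt{\lambda(1-\tau_S)/\tau_S}. \tag{3.3}$$

Inequalities of this type are known in econometrics [15].

We next bound $\lambda$. Write $Q=\lambda+2(A^TAm)\cdot\epsilon+|A\epsilon|^2$, and note that $|A^TAm|^2\le w\lambda$. Outside an event of probability at most $\alpha-5\gamma+\gamma/2$, we therefore have $Q\ge\lambda-2\zeta\sqrt{w\lambda}+q$. This implies

$$\sqrt\lambda\le\zeta\sqrt w+\sqrt{(Q-q+\zeta^2w)_+}.$$

Finally, $c\cdot(\hat\theta-\bar\theta)$ is a centered Gaussian with variance at most $w\sigma^2$. Its modulus exceeds $\zeta\sigma\sqrt w$ with probability at most $\gamma$. None of these events depends on $S$, so (a) follows.

For (b), condition on the biases and take $S=\{j:b_j=0\}$, for which $\theta_S=\theta$. We use the matrix Chernoff bound [16]. It states that for independent $p\times p$ matrices $0\preceq Y_j\preceq h$ with $\sum_j\mathbb EY_j\succeq\omega$, and $0\le x\le\omega$,

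$$P\Big(\lambda_{\min}\big(\textstyle\sum_jY_j\big)\le\omega-x\Big)\le p\,e^{-x^2/(2\omega h)} .$$

Take $Y_j=1_{\{b_j=0\}}F^{-1/2}F_jF^{-1/2}$. With probability at least $1-\gamma$ we get $F_S\succeq\omega_*F$, and hence $\tau_S\ge\omega_*$. Since $\Delta$ is decreasing, (b) follows from (a). ∎

Part (a) is the envelope property sought in Ref. [1]. It does not assume that the tension is random, so it also applies when each experiment has its own fixed bias. In part (b), covering several modes at once costs only a further $\gamma$ for each additional mode.

### 3.2 Choosing the weights

We now take

$$W_j=\tfrac12\,d_jd_j^T, \tag{3.4}$$

with $d_j$ from Eq. (2.3).

**Result 4.** *Suppose that $F$ is invertible and $h\ln(2p)\to0$. Choose $\gamma\to0$ with $\sqrt h\ln(1/\gamma)\to0$. Under $P_\xi$ we have $c\cdot\hat\theta=O_0+o_P(s)$ and*

$$\Delta(\omega_*)/s\ \to\ \sqrt{(Z+V+z_\alpha)_+/\kappa}\quad\text{in distribution.} \tag{3.5}$$

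*The band (3.2) attains equality in Eq. (2.7) for every $\delta$ with $\kappa\delta^2>V$. It also attains equality in Eq. (2.8).*

*Proof.* Equation (2.4) reads $Fu=c/s$, so $\sigma=s$ and $u^TFu=1$. Next, $h\ge u^TF_ju=\frac12|d_j|^4$ for every $j$. Hence $\max_j|d_j|\to0$ and $w\le\sqrt{h/2}$. Since $\zeta^2\le2\ln(2/\gamma)$, it follows that $\zeta^2w\to0$. The assumptions also give $\omega_*\to\omega$.

Under $P_0$, the center has mean $O_0$ and variance at most $ws^2=o(s^2)$. Moreover,

$$Q=\epsilon^TW\epsilon-|\Pi W^{1/2}\epsilon|^2 .$$

The first term, minus its mean, is $Z_N$. The diagonal blocks of $\Pi$ have norm at most $h$, so the second term has variance

$$2\,{\rm tr}(\Pi W\Pi W)\le2\,{\rm tr}(\Pi W^2)\le2h\,{\rm tr}\,W^2=h .$$

Thus $Q-\mathbb EQ=Z_N+o_P(1)$, and consequently $q-\mathbb EQ\to-z_\alpha$. This gives

$$\Delta(\omega_*)=s\sqrt{(Z_N+z_\alpha)_+/\kappa}+o_P(s). \tag{3.6}$$

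By contiguity, these expansions also hold under $P_\xi$, where $Z_N\to Z+V$. This proves Eq. (3.5) and equality in Eq. (2.7). Under $P_0$ the mean of $(\Delta/s)^2$ is bounded, so $\Delta/s$ is uniformly integrable. Equality in Eq. (2.8) follows. ∎

The band therefore excludes each such value of the observable as often as any valid method can. The number of parameters is allowed to grow. For $p=1$, Eq. (2.5) describes weak tension of any shape, so a single band is optimal for all shapes.

In the model of Ref. [8], take errors $\sigma_0$ and a shifted fraction of at most $\varepsilon_{\max}$. The minimal expected length on consistent data is then asymptotically

$$2\sigma_0\Big(\frac2N\Big)^{1/4}\sqrt{\frac{\varepsilon_{\max}}{1-\varepsilon_{\max}}}\ \mathbb E\sqrt{(Z+z_\alpha)_+}.$$

### 3.3 Nonlinear theories and separated modes

Two issues remain. PDF fits are nonlinear, and under strong tension Eq. (3.1) widens the band even for observables on which the modes agree. We handle both by intersecting two regions. Let $\Theta$ be compact, let $t_j$ be differentiable and Lipschitz, and let $O$ be differentiable.

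**The first region.** We linearize at the point being tested, an idea that goes back to Hartley [17]. For each $\theta$, compute the band (3.2) from the residuals $y-t(\theta)$, with $X=Dt(\theta)$, $c=\nabla O(\theta)$ and the weights (3.4). Put $\theta$ in $R_1$ if this band contains zero, or if the construction is singular.

**The second region.** Here a fitted GMM is compared with the closest law that has a mode at $\theta$. Let $\mathcal D_j(\theta)$ be the convex set of block densities

$$f(y_j)=\omega\,\varphi\big(y_j-t_j(\theta)\big)+(1-\omega)\int\varphi(y_j-m)\,d\nu(m),$$

where $\nu$ is any probability measure. The class $\mathcal M_\omega(\theta)$ consists of the products of such densities.

For a GMM $H$ with block densities $g_j$, let $f_j^*$ maximize $\int g_j\ln f$ over $\mathcal D_j(\theta)$, and put $f^*_{H,\theta}=\prod_jf_j^*$. This is the reverse information projection [18]. Appendix B shows that it exists and that

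$$\mathbb E\big[L_H/f^*_{H,\theta}\big]\le1\quad\text{under every law in }\mathcal M_\omega(\theta). \tag{3.7}$$

To allow $H$ to depend on the data, we round it to finite precision. Choose a grid of $M$ points in $\Theta$ and a rounding map $\theta\mapsto[\theta]$ such that

$$|t_j(\theta)-t_j([\theta])|\le\gamma/\sqrt N\quad\text{for all } j .$$

For each $K$, list all $K$-mode GMMs whose modes lie on the grid and whose weights are multiples of $1/J_K$, where $J_K=\lceil KN/\gamma\rceil$. Give each entry the mass

$$\pi(H)=\pi_K=\big[2M(J_K+1)\big]^{-K}.$$

These masses sum to at most one. For an entry $\hat G$ selected using the data, define

$$R_2=\Big\{\theta:\ \pi(\hat G)\,L_{\hat G}(y)<f^*_{\hat G,[\theta]}(y)/\gamma\Big\},\qquad R=R_1\cap R_2 . \tag{3.8}$$

Our final band $I_{\rm NL}$ is the smallest interval containing $O(R)$.

For a true GMM $G$ with block densities $g_j$, we measure the available evidence against $\theta$ by

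$$B(G,\theta)=-\sum_j\ln\sup_{f\in\mathcal D_j(\theta)}\int\sqrt{g_jf}.$$

**Result 5.**

*(a) The region $R$ and the band $I_{\rm NL}$ are valid for every $N$, however $\hat G$ is selected.*

*(b) Let $\hat G$ maximize $\ln L_H+3\ln\pi(H)$ over the list. If the data follow any $K$-mode GMM $G$, then with probability at least $1-3\gamma$ every $\theta\in R$ satisfies*

$$B(G,[\theta])\le\Lambda_K\equiv\ln\frac M\gamma+\frac12\ln\frac{2}{\gamma\pi_K^3}. \tag{3.9}$$

*(c) Under $G$, every valid region contains $\theta$ with probability at least $\big(e^{-B(G,\theta)}-\sqrt\alpha\big)_+^2$.*

The proof, in Appendix B, adapts the Hellinger arguments of Ref. [19].

From now on we take $\gamma=\alpha/(10N)$. For a bounded domain and bounded Lipschitz constants, the grid can be chosen with $\ln M=O(p\ln N)$. Then $\Lambda_K=O(Kp\ln N)$ for $K\le N$.

Thus $R$ discards all points whose evidence exceeds order $Kp\ln N$. No valid method can reliably discard a point whose evidence is below $\frac12\ln(1/\alpha)$. The procedure does not need to know $K$. By part (a), a wrong $K$ or a local minimum of the fit cannot spoil coverage.

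## 4. Comparison with other methods

### 4.1 Tolerance criteria

Define

$$N_{\rm eff}=\frac{s^4}{2\sigma_{\rm LS}^4}.$$

We have $\sigma_{\rm LS}=\max\{c\cdot v:\sum_j|X_jv|^2\le1\}$. Comparing this quadratic norm with the quartic norm in Eq. (2.3) gives $1\le N_{\rm eff}\le N$. For one parameter, $N_{\rm eff}=(\sum_j|X_j|^2)^2/\sum_j|X_j|^4$.

Write the half-width as $T\sigma_{\rm LS}$. On consistent data, Eq. (3.5) gives the asymptotic median

$$T^2\simeq\frac{1-\omega}{\omega}\,z_\alpha\sqrt{2N_{\rm eff}} . \tag{4.1}$$

A tolerance that grows like the square root of the amount of data is therefore necessary for covering the modes. The relevant count is $N_{\rm eff}$, which depends on the observable and can be much smaller than $N$.

For orientation, $\omega=1/2$ and $N_{\rm eff}=3000$ give $T^2\approx36$ at 68% confidence and $T^2\approx99$ at 90%. We have not evaluated $N_{\rm eff}$ for an actual global fit.

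Visible tension enters through $Q-q$. In Case-1 of Ref. [1], the combined fit has $\chi^2=242$ for 98 degrees of freedom. With $W=1$ and $\tau=1/2$, the leading term of Eq. (3.1) gives $T^2\approx242-98=144$ in the linear approximation. The two separate fits tabulated there lie at $\Delta\chi^2=130$ and $159$, far outside $T^2=37$.

### 4.2 The GMM under strong tension

Appendix B proves the explicit bound

$$B(G,\theta)\ge\frac{\omega^2}{8}\,81^{-K}e^{-K^2}\sum_j\prod_{i=1}^K\min\big\{1,\ |t_j(\theta)-t_j(\theta_i)|^4\big\}. \tag{4.2}$$

Consider a fixed GMM with distinct modes, with $\Theta$ and the Lipschitz constants also fixed. Suppose that different parameter values give different predictions at most points. Precisely, for some $c_1>0$ and every pair $\theta,\theta'$, suppose that

$$|t_j(\theta)-t_j(\theta')|\ge c_1|\theta-\theta'|$$

for all but $N/(2K)$ blocks. For each $\theta$, at least $N/2$ blocks then obey this bound for all the modes at once. Equations (3.9) and (4.2) give

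$$\prod_i|\theta-\theta_i|\le C(\ln N/N)^{1/4}\quad\text{on } R .$$

Appendix B also shows that modes of weight below $\omega$ are excluded. Hence, with probability tending to one, every point of $R$ lies within $O\big((\ln N/N)^{1/4}\big)$ of a mode of weight at least $\omega$. Each such mode lies in $R$ with probability at least $1-\alpha$.

The band is therefore wide where these modes disagree and narrow where they agree. This is the behavior for which the GMM was proposed, now with a coverage guarantee. For comparison, the length guarantee of Ref. [8] at a fixed shifted fraction is of order $(\ln N)^{-1/2}$, because it refers to the worst distribution of shifts.

## 5. Consistency checks in nonlinear fits

It remains to show that nonlinearity does not cost the sharp constant. We assume the following, with constants independent of $N$.

1. The set $\Theta$ is fixed, compact and convex, and $\theta_0$ is an interior point. Block sizes are bounded.
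2. The functions $t_j$ and the fixed observable $O$ have uniformly bounded first and second derivatives, and $\nabla O(\theta_0)\ne0$.
3. For some $c_0>0$, $\sum_j|t_j(\theta)-t_j(\theta_0)|^2\ge c_0N|\theta-\theta_0|^2$ on $\Theta$.
4. At $\theta_0$, the weights (3.4) give $F\succeq c_0\sqrt N$. This is the natural scale, since $W_j=O(N^{-1/2})$.

**Result 6.** *Under these conditions, choose $\hat G$ as in Result 5(b) and evaluate $s$ at $\theta_0$. For consistent data and every $\delta\ne0$,*

$$P_0(O_0+\delta s\in I_{\rm NL})\to\Phi(z_\alpha-\kappa\delta^2).$$

*For every valid band, the lower limit of this probability is at least as large.*

The proof is in Appendix C. A single procedure thus has finite-sample coverage, the sharp constant on consistent data, and near-optimal resolution under every finite mixture.

## 6. Conclusion

We have made precise the requirement that a PDF band should span the values preferred by the data. Selecting the number of modes and quoting the GMM covariance can fail this requirement with probability tending to one. The bands (3.2) and $I_{\rm NL}$ satisfy it at every sample size. On consistent data in large regular fits, they exclude false values as often as any valid band can.

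The results have the following limits.

- We assume independent blocks with known Gaussian noise, to which the unknown biases are added.
- The sharp constant requires many blocks of small leverage. If tension acts on a few whole experiments, Results 3 and 5 still hold, but Eq. (4.1) need not.
- For $p>1$, we prove the sharp constant for consistent data and, in linear fits, for weak tension along $u$. For other mixtures a factor of order $Kp\ln N$ in $B$ remains.
- We do not treat infinite mixtures in Result 5(b), or the unknown noise level also studied in Ref. [8].

## Appendix A: The likelihood ratio for weak tension

We use only $\sum_j|d_j|^4\to2$ and $\max_j|d_j|\to0$. Blocks with $d_j=0$ can be dropped. Under $P_0$, the variables $\eta_j=d_j\cdot\epsilon_j/|d_j|$ are independent and standard normal.

The generating function of the Hermite polynomials gives the likelihood ratio of block $j$:

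$$\ell_j=\sum_{k\ge0}\frac{\mathbb E[\xi^k]\,|d_j|^k}{k!}\,{\rm He}_k(\eta_j)=1+x_j+r_j,\qquad x_j=\frac V2|d_j|^2(\eta_j^2-1).$$

By orthogonality and the boundedness of $\xi$, we have $\mathbb Er_j=0$ and $\mathbb Er_j^2\le C|d_j|^6$. Hence $\sum_jr_j$ and $\sum_jr_j^2$ tend to zero in probability.

We have $\sum_jx_j=VZ_N$, and $Z_N\to Z$ by Lyapunov's theorem. The sum $\sum_jx_j^2$ has mean tending to $V^2$ and variance $O(\sum_j|d_j|^8)\to0$. Also $\sum_j\mathbb Ex_j^4\to0$, so $\max_j|\ell_j-1|\to0$ in probability. Expanding $\ln\ell_j$ to second order in $\ell_j-1$ and summing gives Eq. (2.6).

## Appendix B: Derivation of Result 5 and the bounds on the evidence

**The projection.** Temporarily allow $\nu$ to have mass at most one. These measures form a vaguely compact set, and $f(y_j)$ is continuous in $\nu$ at each $y_j$. Since $\omega\varphi(y_j-t_j(\theta))\le f\le1$, dominated convergence shows that $\int g_j\ln f$ is continuous. A maximizer $f_j^*$ therefore exists. Its measure has mass one, because adding mass increases $f$.

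For $f\in\mathcal D_j(\theta)$ and $0<x\le1/2$, convexity of the set and optimality of $f_j^*$ give

$$\frac1x\int g_j\ln\big[1+x(f/f_j^*-1)\big]\le0 .$$

Monotone convergence as $x\downarrow0$ gives $\int fg_j/f_j^*\le1$. Multiplying over blocks proves Eq. (3.7).

**Part (a).** Under $\mathcal M_\omega(\theta)$, the residual $y-t(\theta)=b+\epsilon$ follows the linear model exactly, with parameter zero. By Result 3(b), $\theta\notin R_1$ with probability at most $\alpha-2\gamma$.

Under $\mathcal M_\omega([\theta])$, the sum $\sum_H\pi(H)L_H/f^*_{H,[\theta]}$ has mean at most one. By Markov's inequality, some term reaches $1/\gamma$ with probability at most $\gamma$.

Replacing $t([\theta])$ by $t(\theta)$ shifts the data by a vector of length at most $\gamma$. This changes any probability by at most $\gamma/\sqrt{2\pi}<\gamma/2$. Hence $\theta\notin R_2$ with probability at most $2\gamma$, which proves (a).

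**Part (b).** Round the modes and weights of $G$ to obtain an entry $G'$ of the list. The weights can be rounded with total error at most $K/J_K\le\gamma/N$, which costs $\gamma/2$ in total variation over the $N$ blocks. Rounding the modes costs at most another $\gamma/2$.

On the set where $L_{G'}<L_G/2$, we have $L_G\le2(L_G-L_{G'})$. That set therefore has probability at most $2\gamma$. Outside it, $\pi(\hat G)^3L_{\hat G}\ge\pi_K^3L_G/2$. If $\theta\in R_2$, then $H=\hat G$ satisfies

$$\frac{f^*_{H,[\theta]}}{L_G}>\frac{\gamma\pi_K^3}{2\pi(H)^2}.$$

For fixed $H$ and $[\theta]$, the square root of the left side has mean at most $e^{-B(G,[\theta])}$ under $G$. By Markov's inequality, the displayed event has probability at most

$$\pi(H)\sqrt{2/(\gamma\pi_K^3)}\;e^{-B(G,[\theta])}.$$

Summing over $H$, and over the grid points with $B>\Lambda_K$, gives at most $\gamma$. This proves (b).

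**Part (c).** Let $E$ be the event that the region contains $\theta$, and let $f$ be the density of any law in $\mathcal M_\omega(\theta)$. The Cauchy–Schwarz inequality on $E$ and on its complement gives

$$\int\sqrt{L_Gf}\le\sqrt{P_G(E)}+\sqrt\alpha .$$

The supremum of the left side over $f$ is $e^{-B(G,\theta)}$, which proves (c).

**Equation (4.2).** As in Ref. [8], we use trigonometric test functions. Fix $j$ and put $a_i=t_j(\theta_i)-t_j(\theta)$. Choose $k_i$ with $|k_i|\le1$ and $k_i\cdot a_i=\min\{1,|a_i|\}$. Define

$$\psi(b)=\prod_{i=1}^K\sin^2\frac{k_i\cdot(b-a_i)}2 .$$

This function is nonnegative and vanishes at every $a_i$. Since $\sin(x/2)\ge x/3$ on $[0,1]$,

$$\psi(0)\ge9^{-K}\prod_i\min\{1,|a_i|^2\}.$$

The Fourier coefficients of $\psi$ have total modulus at most one, and its frequencies satisfy $|k|\le K$. Multiply each coefficient by $e^{|k|^2/2}$. The resulting function $\tilde\psi$ obeys $|\tilde\psi|\le e^{K^2/2}$ and $\mathbb E\,\tilde\psi(b+\epsilon_j)=\psi(b)$.

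The mean of $\tilde\psi(y_j-t_j(\theta))$ is thus zero under $g_j$, and at least $\omega\psi(0)$ under any $f\in\mathcal D_j(\theta)$. The total variation distance between them obeys

$${\rm TV}\ge\tfrac12\,\omega\,\psi(0)\,e^{-K^2/2}.$$

Now $\int\sqrt{g_jf}\le\sqrt{1-{\rm TV}^2}\le e^{-{\rm TV}^2/2}$. Taking logarithms and summing over $j$ gives Eq. (4.2).

**Light modes.** In the setting of Sec. 4.2, suppose that $\omega_1<\omega$ and $|\theta-\theta_1|=o(1)$. Omit the factor $i=1$ from $\psi$. The two means now differ by at least

$$\omega\psi(0)-\omega_1\psi(a_1)\ge(\omega-\omega_1)\psi(0)-K|a_1| .$$

Here $a_1\to0$ uniformly in $j$, while $\psi(0)$ is bounded away from zero on at least $N/2$ blocks. Hence $B$ grows linearly in $N$ and eventually exceeds $\Lambda_K$.

## Appendix C: Derivation of Result 6

**Localization.** Apply Eqs. (3.9) and (4.2) with $K=1$. The differences $t_j(\theta)-t_j(\theta_0)$ are bounded, so the Cauchy–Schwarz inequality gives

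$$\sum_j|t_j(\theta)-t_j(\theta_0)|^2=O\big(\sqrt{N\ln N}\big)\quad\text{on } R ,$$

with probability tending to one. By condition 3, $R$ then lies in a ball about $\theta_0$ of radius $r=C(\ln N/N)^{1/4}$. All estimates below are uniform on this ball.

**Continuity of the weights.** The vector $u(\theta)$ is a positive multiple of the minimizer $v(\theta)$ of

$$\Psi_\theta(v)=N^{-1}\sum_j|X_j(\theta)v|^4-c(\theta)\cdot v .$$

Conditions 2 and 3 give $X^TX\succeq c_0N/2$ on the ball. The quartic term therefore lies between constant multiples of $|v|^4$, and $|v(\theta)|$ is bounded above and away from zero.

For vectors $a$ and $b$ we have $|a+b|^4\ge|a|^4+4|a|^2a\cdot b+|b|^4/3$. Consequently

$$C^{-1}|v(\theta')-v(\theta)|^4\le\Psi_\theta(v(\theta'))-\Psi_\theta(v(\theta))\le C|\theta-\theta'| .$$

The last step uses that $v(\theta')$ minimizes $\Psi_{\theta'}$, and that $\Psi$ is Lipschitz in $\theta$ on bounded sets.

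Thus $N^{1/4}s$, $\sqrt N\,W_j$ and $F/\sqrt N$ are bounded and Hölder continuous with exponent $1/4$, and $s$ is of exact order $N^{-1/4}$. Condition 4 now gives $F\succeq c_0\sqrt N/2$ and $h=O(1/N)$. In particular $\omega_*\to\omega$ and $\zeta^2w\to0$.

**Uniform expansion.** Write

$$y-t(\theta)=X(\theta)(\theta_0-\theta)+e+\epsilon,\qquad |e_j|=O(r^2).$$

Then $e^TWe=O(\ln N/\sqrt N)$. The matrix $D=W(\theta)-W(\theta_0)$ has Frobenius norm $\|D\|_F=O(r^{1/4})$. We claim that

$$\epsilon^TD\epsilon-{\rm tr}\,D=O_P(r^{1/4}\ln N),\qquad |X^TW\epsilon|=O_P(\sqrt{\ln N}),\qquad e^TW\epsilon=O_P(r^2\sqrt{\ln N}).$$

For the first bound we use the Hanson–Wright inequality [20]: for $x\ge1$, $|\epsilon^TD\epsilon-{\rm tr}\,D|\le Cx\|D\|_F$ with probability at least $1-2e^{-x}$. The other two quantities are Gaussian, with standard deviations $O(1)$ and $O(r^2)$. A union bound over a net of spacing $N^{-20}$, which has polynomially many points, proves the claim on the net. Hölder continuity and $|\epsilon|^2=O_P(N)$ extend it to the ball.

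It follows that

$$Q(\theta)=(e+\epsilon)^TW(e+\epsilon)-|F^{-1/2}X^TW(e+\epsilon)|^2={\rm tr}\,W(\theta)+Z_N+o_P(1).$$

The same expansion with $e=0$ gives $q(\theta)={\rm tr}\,W(\theta)-z_\alpha+o(1)$. The center of the band computed at $\theta$ is

$$c(\theta)\cdot(\theta_0-\theta)+c^TF^{-1}X^TW(e+\epsilon)=O_0-O(\theta)+o_P(s),$$

because $r^2=o(s)$. Membership in $R_1$ therefore implies

$$\sup_{\theta\in R}|O(\theta)-O_0|\le s\sqrt{(Z_N+z_\alpha)_+/\kappa}+o_P(s).$$

Hence $\limsup P_0(O_0+\delta s\in I_{\rm NL})\le\Phi(z_\alpha-\kappa\delta^2)$.

**Lower bound.** Choose $\theta_N=\theta_0+\delta(1+o(1))u$ with $O(\theta_N)=O_0+\delta s$. Put $d_j'=[t_j(\theta_N)-t_j(\theta_0)]/\delta$. Then $d_j'=d_j+o(N^{-1/4})$ uniformly in $j$, so Appendix A applies to $d_j'$.

With $d_j'$ in place of $d_j$ and the two-point variable $\xi'$, the law (2.5) belongs to $\mathcal M_\omega(\theta_N)$. The proof of Result 1 gives the lower bound for every valid band. Since $I_{\rm NL}$ is valid, the stated limit follows. ∎
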